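\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf A short proof of the theorem on decomposition\\ of a triconnected graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Nb}{{\rm Nb}}
\newcommand{\ov}{\overline}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\def\q#1.{\smallskip\noindent{\bf #1.}}
\renewcommand*{\proofname}{\bf Proof}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\begin{document}
\maketitle

\section*{Introduction}

The cutpoints and blocks of a connected graph form a tree, and W.\,T.\,Tutte~\cite{T} found a similar tree for the 2-vertex cutsets of a biconnected graph. Triconnected graphs are harder. One 3-vertex cutset can separate the vertices of another in several ways, and a decomposition along the first cutset then loses the second.

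D.\,V.\,Karpov and A.\,V.\,Pastor~\cite{KP} grouped the 3-vertex cutsets of a triconnected graph into {\it complexes} of a few explicit types. Their main theorem~\cite[Theorem~5]{KP} says that the complexes are the vertices of a hypertree, and that each complex separates the others in this hypertree exactly as it does in the graph. The proof comes after 32 lemmas and relies on the theory of flowers from~\cite{K06}. Later Karpov~\cite{K18} obtained a hypertree for a different list of complexes, in a paper of about fifty pages.

Other descriptions of minimum cutsets are the data structure of~\cite{KTDC}, the classification of pairs of cutsets in~\cite{PY}, the canonical decomposition along tri-separations in~\cite{CK}, and the approximate cactus of~\cite{BCKP}. These works do not deal with complexes, and we do not use their results.

This paper gives a short self-contained proof of the theorem of Karpov and Pastor. It has two steps. First, one criterion (Corollary~\ref{crit}) shows, for all three types of big complexes, that a cutset which enters a part of the decomposition can leave it by at most one vertex. Second, we prove a symmetric statement: any two complexes have a part each such that every cutset belongs to one of these two parts or to both complexes (Lemma~\ref{key}). The theorem follows from this at once. For two big complexes it is enough to place one of them relative to the other, since the opposite direction is then automatic (Lemma~\ref{dual}). In this way we need no theory of vertex-edge cuts or singular edges, no classification of singular flowers or small complexes, and no list of the cutsets in a complex. Those descriptions, given in~\cite{KP}, are not reproved here.

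The complexes and their neighborhoods are due to Karpov and Pastor, as is the observation that neighborhoods are almost never split by other cutsets. Lemmas~\ref{dep} and~\ref{cross} are the standard count of corners (compare~\cite{K06,PY}). Lemmas~\ref{fl} and~\ref{free} have counterparts in~\cite[Lemmas~4, 15 and~26]{KP}, and what we call linked vertices appear in the proof of~\cite[Lemma~30]{KP}. Lemma~\ref{abs} is Karpov's theorem of decomposition~\cite{K06}. We prove all of these statements.

\section{Basic notations}

Throughout, $G$ is a finite simple triconnected graph with vertex set $V$, and $|V|>6$. The degree of a vertex $x$ is $d(x)$. A {\it cutset} is always a set $T$ of three vertices such that $G-T$ is disconnected. Components are regarded as vertex sets, and a set is {\it connected} if it induces a connected subgraph.

For $X\subset V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. Put $N[X]=X\cup N(X)$ and $\ov X=V\setminus N[X]$. We use without mention that $|N(X)|\ge3$ whenever $X$ and $\ov X$ are nonempty. In particular, every component of $G-T$ is adjacent to all three vertices of the cutset $T$.

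\begin{defin}
1) A cutset $T$ {\it splits} a set $A$ if $A$ meets at least two components of $G-T$. It {\it separates} $A$ from $A'$ if $A\setminus T$ and $A'\setminus T$ are nonempty and no component of $G-T$ meets both.

2) Two cutsets are {\it dependent} if one splits the other, and {\it independent} otherwise. A cutset is {\it single} if no cutset is dependent with it.

3) A {\it part} of a set $\C$ of cutsets is a maximal subset of $V$ that no cutset of $\C$ splits. The vertices of a part that lie in cutsets of $\C$ form its {\it boundary}, and the others form its {\it interior}. A part is {\it nonempty} if its interior is nonempty.
\end{defin}

\begin{defin}
1) A {\it fragment} is a union $X$ of some, but not all, components of $G-R$ for a cutset $R$. Then $R=N(X)$.

2) If $r\in N(X)$ has exactly one neighbor in $\ov X$, we call this neighbor the {\it partner} of $r$ (for $X$). The {\it neighborhood} $\Nb(X)$ consists of $N[X]$ and all partners. We put $X^\circ=V\setminus\Nb(X)$.

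3) A fragment $X$ is {\it closed} if every cutset that meets $X$ lies in $\Nb(X)$ and has at most one vertex in $\ov X$.

4) Two vertices are {\it linked} if they are adjacent or lie in a common cutset.
\end{defin}

The following consequence of the definitions will be used several times:
\begin{equation}\label{clique}
\text{\it a set of pairwise linked vertices that meets a closed $X$ lies in $\Nb(X)$.}
\end{equation}

\begin{lem}\label{far}
Let $X$ be a fragment with $X^\circ\ne\varnothing$. Then $X^\circ$ is a fragment, and $N(X^\circ)$ is obtained from $N(X)$ by replacing every vertex that has a partner with that partner. If $r$ has the partner $r'$ for $X$, then $r$ is the partner of $r'$ for $X^\circ$, and $\ov{X^\circ}$ is connected.
\end{lem}
\begin{proof}
The set described has at most three vertices and contains $N(X^\circ)$. So it equals $N(X^\circ)$, and different vertices have different partners. The set $\ov{X^\circ}$ consists of $X$ and the vertices that have partners. Its only vertex adjacent to $r'$ is $r$, and $r$ is adjacent to every component of $X$.
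\end{proof}

\begin{lem}\label{linked}
For any fragment $X$, the vertices of $\Nb(X)\setminus X$ are pairwise linked.
\end{lem}
\begin{proof}
Let $u,v$ be nonadjacent vertices of this set, not both in the cutset $N(X)$. For each of them that lies in $\ov X$, add to $X$ one vertex whose partner it is. The resulting set $Y$ satisfies $u,v\in N(Y)$, $|N(Y)|\le3$ and $\ov Y=\ov X\setminus\{u,v\}$. If $\ov Y\ne\varnothing$, then $N(Y)$ is the required cutset.

Otherwise each vertex of $\ov X$ is a component of $G-N(X)$, and so is adjacent to all of $N(X)$. As $u$ and $v$ are nonadjacent, $\ov X=\{u,v\}$. But then there are no partners, a contradiction.
\end{proof}

\subsection{Dependent and independent cutsets}

Let $K$ and $L$ be components of $G-S$ and $G-T$ for cutsets $S$ and $T$. The neighbors of the {\it corner} $K\cap L$ lie in $(T\cap K)\cup(S\cap L)\cup(S\cap T)$. If this set has at most two vertices, the corner is empty.

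\begin{lem}\label{dep}
Let the cutsets $S$ and $T$ be dependent.

$1)$ $S$ meets every component of $G-T$, and $T$ meets every component of $G-S$.

$2)$ If $G-S$ has more than two components, then it has exactly three, $T=N(a)$ for some $a\in S$, and $G-T$ has exactly two components.
\end{lem}
\begin{proof}
1) Say $S$ splits $T$. If a component $L$ of $G-T$ missed $S$, then $L\cup(T\setminus S)$ would be connected in $G-S$, which is impossible. So $S$ meets every component of $G-T$. Hence $T$ splits $S$, and we may exchange their roles.

2) By item~1, there are three components, each has one vertex of $T$, and $S\cap T=\varnothing$. Some component $L$ of $G-T$ meets $S$ in just one vertex $a$. All corners in $L$ are empty, so $L=\{a\}$ and $T=N(a)$. If $G-T$ had three components, this would apply to each of them, giving $|V|=6$.
\end{proof}

\begin{lem}\label{cross}
Let $X$ be a fragment and $R=N(X)$. A cutset $T$ that meets both $X$ and $\ov X$ is of one of the following types.

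$1^\circ$ $T=\{c,x,y\}$ with $c\in R$, $x\in X$, $y\in\ov X$, and $T$ separates the other two vertices $r,s$ of $R$ from each other. If $c$ has a partner, then $y$ is a partner.

$2^\circ$ $T\cap R=\varnothing$, and $T\cap\ov X$ consists of one vertex, which is a partner.

$3^\circ$ $T\cap R=\varnothing$ and $T\cap X=\{x\}$. Some $c\in R$ is separated by $T$ from the rest of $R$, and $x$ is the only neighbor of $c$ in $N[X]$.
\end{lem}
\begin{proof}
Let $T\cap R\ne\varnothing$. By Lemma~\ref{dep}, the components of $G-R$ are $X$ and $\ov X$, and $G-T$ has two components $L_r\ni r$ and $L_s\ni s$. If the corner $\ov X\cap L_r$ is empty, then $y$ is the partner of $r$, and likewise for $s$. If both corners are nonempty, then $c$ has a neighbor in each of them, and so has no partner.

Let $T\cap R=\varnothing$. Some component $L$ of $G-T$ meets $R$ in just one vertex $c$. If $T\cap X=\{x\}$, then $X$ is a component and the corner $X\cap L$ is empty, which gives $3^\circ$. Otherwise $|T\cap\ov X|=1$, and the same argument for $\ov X$ gives $2^\circ$.
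\end{proof}

\begin{cor}\label{crit}
A fragment is closed unless there is a cutset of type $1^\circ$ in which $y$ is not a partner, or a cutset of type $3^\circ$. In both cases $c$ has no partner.
\end{cor}
\begin{proof}
All other cutsets satisfy the condition in the definition of a closed fragment. In type $3^\circ$ the vertex $c$ has two or more neighbors in $\ov X$, since $d(c)\ge3$.
\end{proof}

\section{Basic structures}

There are three basic structures. Each of them gives a set of vertices, and we show that this set has the following property.

\begin{defin}
For $W\subset V$, let $\C(W)$ be the set of cutsets that lie in $W$ and split $W$. Group the components $K$ of $G-W$ according to the set $N(K)$. The union of a group is a {\it branch} of $W$. We call $W$ {\it regular} if the cutsets of $\C(W)$ cover $W$ and every branch $X$ satisfies three conditions:

(R1) $X$ is a fragment, $\ov X$ is connected, and $\Nb(X)\subset X\cup W$;

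(R2) $X$ is closed;

(R3) every vertex of $\ov X$ is separated from $X$ by a cutset of $\C(W)$.
\end{defin}

\subsection{Cuts}

\begin{defin}
A {\it cut} is a set $M$ of three pairwise disjoint edges such that $G-M$ is disconnected. The six ends of these edges form the set $V(M)$.
\end{defin}

The graph $G-M$ has two components $L_1,L_2$, and every edge of $M$ joins them. An {\it inner set} of $M$ consists of one end of each edge, not all in the same $L_i$. It separates $L_1$ from $L_2$ and lies in $\C(V(M))$.

\begin{lem}\label{cut}
The set $V(M)$ is regular, and its vertices are pairwise linked.
\end{lem}
\begin{proof}
The branches are the nonempty sets among $L_i\setminus V(M)$. For such a set $X$ we have $N(X)=L_i\cap V(M)$ and $\ov X=L_{3-i}$, and every vertex of $N(X)$ has a partner in $V(M)$. This gives (R1), and (R2) follows from Corollary~\ref{crit}. The inner sets cover $V(M)$ and give (R3). As $|V|>6$, some branch $X$ exists, and Lemma~\ref{linked} applies to $V(M)=\Nb(X)\setminus X$.
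\end{proof}

\subsection{Triple cuts}

\begin{defin}
A cutset $S$ is a {\it line} (of a triple cut) if $G-S$ has exactly three components $K_1,K_2,K_3$ and $S$ contains a vertex of degree~3. Put $S_i=S$ if only three edges join $S$ to $K_i$. Otherwise let $S_i$ be the set of vertices of degree~3 in $S$. Thus each vertex of $S_i$ has exactly one neighbor in $K_i$. The set $W(S)$ consists of $S$ and all these neighbors, for $i=1,2,3$.
\end{defin}

\begin{lem}\label{triple}
The set $W=W(S)$ is regular. Its branches are the nonempty sets among $K_i\setminus W$, and the neighborhood of such a branch is $K_i\cup S$.
\end{lem}
\begin{proof}
The family $\C(W)$ contains $S$ and the sets $N(a)$ for $a\in S$ of degree~3. If $S_i=S$ and $|K_i|>1$, then the three edges from $S$ to $K_i$ form a cut: otherwise $K_i$ would consist of two vertices, one of them of degree at most~2. The inner sets of this cut also lie in $\C(W)$. The cutsets listed cover $W$.

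Let $X=K_1\setminus W$ be nonempty. The neighbors of each of its components lie in $(S\setminus S_1)\cup(W\cap K_1)$, which has at most three vertices. So this set equals $N(X)$, the set $X$ is a branch, and $\ov X=S_1\cup K_2\cup K_3$ is connected. The vertices of $W\cap K_1$ have partners, and these form $S_1$. The vertices of $S\setminus S_1$ have none, being adjacent to both $K_2$ and $K_3$. Hence $\Nb(X)=K_1\cup S$, and (R1) holds. The cutsets listed above give (R3).

A cutset $T$ that meets $X$ is not of the form $N(a)$ with $a\in S$, since such cutsets lie in $W$. By Lemma~\ref{dep} it is independent with $S$, so $T\subset K_1\cup S=\Nb(X)$. By Corollary~\ref{crit}, it remains to exclude type $3^\circ$. In that case $T$ has two vertices in $S_1$, while $c$ lies in $S\setminus S_1$ and has only one neighbor in $K_1$. Then only three edges join $S$ to $K_1$, so $S_1=S$, a contradiction.
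\end{proof}

\subsection{Flowers}

\begin{defin}
Let $F=(p;q_1,\dots,q_m)$ be a tuple of distinct vertices, where $m\ge4$ and indices are taken modulo $m$. Let $V(F)$ be the set of these vertices, and put $Q_{i,j}=\{p,q_i,q_j\}$. We call $F$ a {\it flower} with {\it center} $p$ and {\it petals} $q_i$ if nonconsecutive petals are nonadjacent and every component $K$ of $G-V(F)$ has $N(K)=Q_{i,i+1}$ for some $i$. Let $B_i$ be the union, possibly empty, of the components with $N(K)=Q_{i,i+1}$.

A flower is {\it maximal} if no flower with the same center has a vertex set properly containing $V(F)$. It is {\it degenerate} if $V(F)\subset V(M)$ for a cut $M$.
\end{defin}

For nonconsecutive $i,j$, the set $Q_{i,j}$ is a cutset that separates the two arcs of the flower between $q_i$ and $q_j$. If $B_i=\varnothing$, then $q_i$ and $q_{i+1}$ are adjacent, since otherwise $\{p,q_{i+2}\}$ would separate them. If $B_i\ne\varnothing$, then $Q_{i,i+1}$ is a cutset. So {\it the vertices of $V(F)$ are pairwise linked}. Note also that in type $1^\circ$ of Lemma~\ref{cross} the tuple $(c;r,x,s,y)$ is a flower, because every component of $G-(R\cup T)$ lies in a corner.

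For the rest of this section $F$ is maximal and nondegenerate. Whatever we prove for $B_1$ holds for every $B_i$ by symmetry. Put
$$
P^+=\begin{cases}B_2,& B_2\ne\varnothing,\\ \{q_3\}\cup B_3,& B_2=\varnothing,\end{cases}
\qquad
P^-=\begin{cases}B_m,& B_m\ne\varnothing,\\ \{q_m\}\cup B_{m-1},& B_m=\varnothing.\end{cases}
$$
These sets are disjoint unless $m=4$ and $B_2=B_4=\varnothing$.

\begin{lem}\label{fl}
$1)$ For every $x\in B_i$, some path from $q_i$ to $q_{i+1}$ has all its inner vertices in $B_i\setminus\{x\}$. Hence a cutset that avoids $q_i,q_{i+1}$ and has at most one vertex in $B_i$ does not separate these petals.

$2)$ Some path from $q_2$ to $p$ has a nonempty set of inner vertices contained in $P^+$. The same holds for $q_1$ and $P^-$.

$3)$ If $B_1\ne\varnothing$, then $p$ has at least two neighbors in $\ov{B_1}$.
\end{lem}
\begin{proof}
1) Otherwise we get a larger flower by inserting $x$ between $q_i$ and $q_{i+1}$.

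2) If $B_2\ne\varnothing$, go through $B_2$. Otherwise go to $q_3$ and then through $B_3$. If $B_3$ is empty too, then $q_3$ is adjacent to $p$, since $d(q_3)\ge3$.

3) By item~2, the center has a neighbor in each of $P^+$ and $P^-$. If $y$ is its only neighbor in $\ov{B_1}$, then $m=4$, $B_2=B_4=\varnothing$ and $y\in B_3$. Now $\{q_2q_3,q_1q_4,py\}$ is a cut, so $F$ is degenerate, a contradiction.
\end{proof}

\begin{defin}
Suppose that $B_i\ne\varnothing$, that $p$ has exactly one neighbor in $N[B_i]$, and that either $d(p)=3$ or $B_{i-1}=B_{i+1}=\varnothing$. Then we denote this neighbor by $u_i$; it lies in $B_i$. Otherwise $u_i$ is not defined. The set $W(F)$ consists of $V(F)$ and all the vertices $u_i$.
\end{defin}

If $d(p)=3$, then $W(F)=V(F)\cup N(p)$ by item~3 of Lemma~\ref{fl}. When $u_i$ is defined, put $T_i=N(p)$ if $d(p)=3$, and $T_i=\{q_{i-1},u_i,q_{i+2}\}$ otherwise. In both cases $T_i$ separates $p$ from $B_i\cup\{q_i,q_{i+1}\}$, and
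\begin{equation}\label{wit}
T_i\in\C(W(F)),\qquad T_i\cap N[B_i]=\{u_i\}.
\end{equation}

\begin{lem}\label{flower}
The set $W=W(F)$ is regular.
\end{lem}
\begin{proof}
The cutsets $T_i$ and $Q_{i,j}$, with $i,j$ nonconsecutive, lie in $\C(W)$ and cover $W$. The branches are the nonempty sets among $B_i\setminus W$. Consider the branch $X=B\setminus W$, where $B=B_1$. Either $X=B$, or $X=B\setminus\{u_1\}$, $N(X)=\{q_1,u_1,q_2\}$ and $\ov X=\ov B\cup\{p\}$.

The set $\ov B$ is connected, and hence so is $\ov X$. By Lemma~\ref{fl}, the center has no partner for $B$, and $q_2$ has one exactly when $B_2=\varnothing$, in which case it is $q_3$. The same goes for $q_1$, $B_m$ and $q_m$. If $X\ne B$, then $p$ is adjacent to neither $q_1$ nor $q_2$. So these petals have the same partners for $X$ as for $B$, and $p$ is the partner of $u_1$. This proves (R1). Every vertex of $\ov B$ is separated from $X$ by $Q_{1,3}$ or $Q_{m,2}$, and $T_1$ separates $p$ from $X$ if $X\ne B$. This proves (R3).

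For (R2), let a cutset $T$ meet $X$. If $T$ misses $\ov B$, then only the partner $p$ can lie in $T\cap\ov X$. Otherwise apply Lemma~\ref{cross} to $B$ and $T$. By item~1 of Lemma~\ref{fl}, we have $c\ne p$ in type $1^\circ$ and $c=p$ in type $3^\circ$. So $p\notin T$ in all three types, and we are done if $T\cap\ov B$ is a single partner. It remains to exclude the two cases of Corollary~\ref{crit}.

\q1. {\it $T=\{c,x,y\}$ is of type $1^\circ$, $y$ is not a partner, and $c$ has no partner.} Say $c=q_1$. Then $B_m\ne\varnothing$. As $T$ separates $q_2$ from $p$, we have $y\in P^+$, and as $y$ is not a partner, $y\in B_2\cup B_3$. By Lemma~\ref{fl}, the petals $q_2,\dots,q_m$ lie in one component of $G-T$. But $B_m$ misses $T$ and joins $q_m$ to $p$, a contradiction.

\q2. {\it $T$ is of type $3^\circ$.} Then $x\in X$ is the only neighbor of $p$ in $N[B]$, and $T$ separates $p$ from $q_1$ and $q_2$. Since $x\notin W$, we have $d(p)>3$, and we may assume that $B_2\ne\varnothing$. Then $P^+=B_2$ and $P^-$ are disjoint, and $T$ consists of $x$ and one vertex from each of them. So $T$ has at most one vertex in every set $B_k\cup Q_{k,k+1}$, and contains no petal except possibly $q_m$.

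By Lemma~\ref{fl}, all petals outside $T$ lie in one component of $G-T$, and $p$ is not in it. As $d(p)>3$, the center has a neighbor outside $T$, which must lie in some $B_k$. The component of $B_k\setminus T$ containing this neighbor is adjacent only to $p$ and to at most one vertex of $T$. This contradicts triconnectivity.
\end{proof}

\section{Complexes}

\begin{defin}\label{dcomp}
1) Consider the sets $V(M)$ for cuts $M$, the sets $W(S)$ for lines $S$, and the sets $W(F)$ for maximal nondegenerate flowers $F$. Those of them that are maximal under inclusion are called {\it kernels}. The {\it big complexes} are the families $\C(W)$ for kernels $W$. A cutset that lies in no big complex is {\it free}.

2) Let $R_1=\{x_1,y,z\}$ and $R_2=\{x_2,y,z\}$ be nonsingle free cutsets, and let $x_1x_2$ be an edge whose deletion disconnects $G-\{y,z\}$. Then $\{R_1,R_2\}$ is a {\it complex of a small cut}. Each remaining free cutset forms a complex by itself. The complexes in this item are {\it small}.
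\end{defin}

A {\it branch} of a complex is the interior of one of its nonempty parts. We shall see that every branch $X$ is a fragment, and that the corresponding part is $N[X]$, with boundary $N(X)$.

\begin{defin}
Let $X$ be a branch of a complex $\C$. A cutset $T\notin\C$ {\it belongs} to $X$ (or to the part $N[X]$) if $T\subset\Nb(X)$ and either $T$ meets $X$ or $T=N(X)$.
\end{defin}

\begin{rem}
These are the notions of~\cite{KP}, restated. We give the correspondence.

1) Our cuts are the nontrivial cuts of $\mathfrak M_3(G)$. The cut $M_i'$ of a triple cut in~\cite{KP} consists of $S\setminus S_i$ and the edges from $S_i$ to $K_i$, so $W(S)$ is the neighborhood of the triple cut. In both cases the boundaries excluded from the complex in~\cite{KP} are the cutsets that lie in $W$ and do not split it; see Lemma~\ref{big}.

2) In~\cite{KP} a flower is defined by requiring that some of the sets $Q_{i,j}$ give $m$ parts with boundaries $Q_{i,i+1}$. This implies our definition, since each edge lies in a part and each interior vertex lies in only one part. Conversely, for a flower in our sense, the sets $Q_{i,j}$ with $i,j$ nonconsecutive give the parts $B_i\cup Q_{i,i+1}$. The set $W(F)$ is the neighborhood of the flower.

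3) The edges that complement $N(X)$ outside the part $N[X]$ are the edges from vertices to their partners. So $\Nb(X)$ is the neighborhood of this part as described in~\cite[Section~5]{KP}. For a single cutset forming a complex, \cite{KP} uses $N[X]$ instead, which gives the same relation of belonging.

4) The proof of~\cite[Lemma~31]{KP} assumes that no big complex is contained in another, and otherwise the hypergraph of decomposition is not defined. Keeping only maximal sets in Definition~\ref{dcomp} makes this convention explicit. It does not change the free cutsets, and it is needed. For example, join two vertices to each of $a,b,c$, and add a path $aa'b'b$ and the edges $ca',cb'$. The flower $(c;a,a',b',b)$ is maximal and nondegenerate, but it lies in $W(\{a,b,c\})=V$.
\end{rem}

\subsection{Big complexes}

\begin{lem}\label{big}
Let $W$ be a kernel. The nonempty parts of $\C(W)$ are the sets $N[X]$, with interior $X$, for the branches $X$ of $W$. A cutset lies outside $\C(W)$ if and only if it meets a branch $X$ or equals $N(X)$. This branch is unique, and the cutset belongs to it.
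\end{lem}
\begin{proof}
By Lemmas~\ref{cut}, \ref{triple} and~\ref{flower}, the set $W$ is regular. Since $\ov X$ is connected, $N(X)\notin\C(W)$. So a cutset of $\C(W)$ misses $X$ and some vertex of $N(X)$, and therefore does not split $N[X]$. By (R3), $N[X]$ is the only part that meets $X$. Its interior is $X$, because $\C(W)$ covers $W$.

A cutset that meets a branch $X$ lies in $\Nb(X)\subset X\cup W$, so it meets no other branch. If a cutset $T\subset W$ does not split $W$, then some component of $G-T$ misses $W$. This component lies in a branch $X$ with $N(X)=T$.
\end{proof}

\subsection{Small complexes}

\begin{lem}\label{free}
Let $R$ be a nonsingle free cutset. Then $G-R$ has two components, and they can be named $H$ and $\ov H$ so that $H$ is closed, there are no partners for $\ov H$, and every cutset dependent with $R$ has two vertices in $H$ and one in $\ov H$.
\end{lem}
\begin{proof}
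Let $T$ be dependent with $R$. If $T$ met $R$, then $R\cup T$ would be the vertex set of a flower. Extend it to a maximal flower. Degenerate or not, the latter lies in a kernel, and $R$ splits this kernel. But $R$ is free, so {\it every cutset dependent with $R$ is disjoint from $R$}. Also $R$ is not a line, so $G-R$ has two components by Lemma~\ref{dep}.

Let $H$ be the component with two vertices of $T$, and let $K=\ov H$. By Lemma~\ref{cross}, some $c\in R$ has only one neighbor $x$ in $N[K]$. Suppose that $r\in R$ has a partner $r'$ for $K$. Then $r\ne c$, since $d(c)\ge3$. Let $s$ be the third vertex of $R$. The set $\{x,r',s\}$ separates $(K\setminus\{x\})\cup\{r\}$ from $c$. It is a cutset that is dependent with $R$ and meets $R$, a contradiction.

So there are no partners for $K$. By Lemma~\ref{cross}, every cutset dependent with $R$ has exactly one vertex in $K$, and hence is of type $2^\circ$ for $H$. Thus $H$ is closed.
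\end{proof}

We call $H$ {\it heavy} and $\ov H$ {\it light}. For any free cutset $R$, the branches of $\{R\}$ are the components of $G-R$. If $R$ is single, all of them are closed. Single or not, {\it every cutset $T\ne R$ belongs to exactly one branch of $\{R\}$, namely the one containing the most vertices of $T$}.

\begin{lem}\label{small}
Let $\{R_1,R_2\}$ be a complex of a small cut, and let $H_i$ be the heavy component of $G-R_i$. The branches of this complex are $H_1$ and $H_2$. Every cutset outside the complex meets exactly one of them and belongs to it. Different complexes of small cuts are disjoint.
\end{lem}
\begin{proof}
Deleting $y,z$ and the edge $x_1x_2$ leaves two components $X_1\cup\{x_1\}$ and $X_2\cup\{x_2\}$, where $x_i\notin X_i$. The two components of $G-R_1$ are then $X_1$ and $X_2\cup\{x_2\}$. Since $x_2$ is a partner for $X_1$, we have $X_1=H_1$. Likewise $X_2=H_2$, and the nonempty parts are $N[H_1]$ and $N[H_2]$.

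There are no partners for $\ov{H_2}$, so each of $y,z$ has at least two neighbors in $H_2$. Hence only $x_1$ has a partner for $H_1$. It follows that $R_1$ determines $R_2$, and that no cutset meets both the closed fragment $H_1$ and the set $H_2$. Finally, $\{x_1,x_2,y\}$ is not a cutset, because $z$ joins $H_1$ to $H_2$. The same holds for $\{x_1,x_2,z\}$.
\end{proof}

In summary, every cutset outside a complex belongs to exactly one of its branches. Every branch that is not light is closed, and a cutset that meets such a branch belongs to it.

\section{Relative position of complexes}

\begin{lem}\label{side}
Of any two distinct kernels, one lies in the neighborhood of a branch of the other.
\end{lem}
\begin{proof}
Name the kernels $W$ and $W'$ so that $W$ comes from a cut or a flower, if either of them does. Since $W\not\subset W'$, the set $W$ meets a branch $Z$ of $W'$. We show that $W\subset\Nb(Z)$.

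\q1. {\it Let $W=V(M)$.} Apply Lemma~\ref{cut} and~\eqref{clique}.

\q2. {\it Let $W=W(F)$.} A fragment $Y$ that misses $V(F)$ and contains $u_i$ lies in $B_i$. Indeed, each of its components lies in some $B_j$ with $N(Y)\subset N[B_j]$, and $|N[B_i]\cap N[B_j]|\le2$ for $j\ne i$.

If $Z$ missed $V(F)$, it would contain some $u_i$ and lie in $B_i$. By~\eqref{wit}, the cutset $T_i$ would meet $Z$ and have two vertices in $\ov Z$, although $Z$ is closed. So $Z$ meets $V(F)$, and $V(F)\subset\Nb(Z)$ by~\eqref{clique}.

Suppose that some $u_i$ lies in $Z^\circ$. This fragment misses $V(F)$, so $Z^\circ\subset B_i$. Hence $p\in N(Z^\circ)$, and $u_i$ is the only neighbor of $p$ in $N[Z^\circ]$. By Lemma~\ref{far} there are two possibilities. If $p$ is a partner for $Z$, then it has only one neighbor outside $N[Z^\circ]$, so $d(p)=2$. If $p\in N(Z)$, then $u_i$ is its partner for $Z$, because $\ov Z\subset N[Z^\circ]$. Both are impossible.

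\q3. {\it Let $W=W(S)$ and $W'=W(S')$.} The lines are distinct, and they are independent by Lemma~\ref{dep}. So $S\subset K_1\cup S'$, where $K_1,K_2,K_3$ are the components of $G-S'$. The connected set $K_2\cup K_3\cup(S'\setminus S)$ lies in one component $L$ of $G-S$. A vertex of $S$ with a neighbor in $K_2\cup K_3$ lies in $S'$, and so has at least two neighbors in $L$. By the definition of $W(S)$, the set $W$ therefore misses $K_2\cup K_3$. By Lemma~\ref{triple}, $Z=K_1\setminus W'$ and $W\subset K_1\cup S'=\Nb(Z)$.
\end{proof}

\begin{lem}\label{dual}
Any two distinct kernels $W,W'$ have branches $X,Z$, respectively, such that $V\setminus(X\cup Z)\subset W\cap W'$.
\end{lem}
\begin{proof}
By Lemma~\ref{side} we may assume that $W\subset\Nb(Z)$ for a branch $Z$ of $W'$. Put $U=\Nb(Z)\setminus Z$. Then $W\setminus Z\subset U\subset W'$. So it is enough to show that the set
$$V\setminus(Z\cup W)=Z^\circ\cup(U\setminus W)$$
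lies in one branch $X$ of $W$. This set is nonempty, since it contains $W'\setminus W$.

By Lemma~\ref{linked}, \eqref{clique} and (R1), the set $U\setminus W$ meets at most one branch of $W$. So let $Z^\circ\ne\varnothing$. By Lemma~\ref{far} it is a fragment with $N(Z^\circ)\subset U$. If $N(Z^\circ)\not\subset W$, then $Z^\circ\cup(N(Z^\circ)\setminus W)$ is connected in $G-W$ and meets $U$, and we are done.

If $N(Z^\circ)\subset W$, then $Z^\circ$ lies in a branch $X$ of $W$ with $N(X)=N(Z^\circ)$. We claim that $U\subset W$. Indeed, let $r\in U\setminus N(Z^\circ)$. By Lemma~\ref{far}, $r$ is a partner for $Z^\circ$ and $\ov{Z^\circ}$ is connected. The latter forces $X=Z^\circ$, and so $r\in\Nb(X)\setminus X\subset W$.
\end{proof}

\begin{lem}\label{key}
Any two distinct complexes $\C,\D$ have branches $X,Z$, respectively, such that every cutset belongs to $X$, or belongs to $Z$, or lies in $\C\cap\D$.
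\end{lem}
\begin{proof}
Within this proof we allow $\{R\}$ as a complex for every free cutset $R$.

\q1. {\it Let $\C=\C(W)$ and $\D=\C(W')$ be big.} Take $X$ and $Z$ from Lemma~\ref{dual}. A cutset that meets $X$ or $Z$ belongs to it. Any other cutset $T$ lies in $W\cap W'$. Suppose that $T\notin\C$; the case $T\notin\D$ is symmetric. Then $T=N(Y)$ for a branch $Y$ of $W$. If $Y=X$, then $T$ belongs to $X$. Otherwise $Y\subset Z$, so $T\subset N[Z]\setminus Z$. Thus $T=N(Z)$, and $T$ belongs to $Z$.

\q2. {\it Let $\D=\{R\}$, and let $\C$ be big or consist of one cutset.} Let $X$ be the branch of $\C$ to which $R$ belongs.

\q{2.1}. {\it Let $R\subset N[X]$.} The set $V\setminus(X\cup R)=\ov X\cup(N(X)\setminus R)$ is connected. This is clear if $R\ne N(X)$. If $R=N(X)$, then $\C$ is big and (R1) applies. Let $Z$ be the component of $G-R$ containing this set.

A cutset that misses $X$ lies in $N[Z]$, so it belongs to $Z$ or equals $R$, which belongs to $X$. A cutset that meets $X$ belongs to $X$, unless $X$ is light and the cutset has two vertices in $\ov X\subset Z$. In that case it belongs to $Z$.

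\q{2.2}. {\it Let $R\not\subset N[X]$.} Then $R$ meets both $X$ and $\ov X$. The branch $X$ is not light, because $\Nb(X)\ne N[X]$. So $X$ is closed, and $R$ has just one vertex $y$ in $\ov X$. Let $Z$ be the heavy component of $G-R$. By Lemma~\ref{free}, $N(X)$ is disjoint from $R$ and has just one vertex $r$ in $\ov Z$. The corner $\ov X\cap\ov Z$ is empty, so $V\setminus(X\cup Z)=\{y,r\}$. Hence every cutset meets one of the closed branches $X,Z$ and belongs to it.

\q3. {\it Let $\C=\{R_1,R_2\}$ be a complex of a small cut.} Suppose that $\D$ is disjoint from $\C$ and that the statement is known for both pairs $\{R_i\},\D$. If for some $i$ the branch of $\{R_i\}$ that it gives is $H_i$, then the same two branches serve for $\C$ and $\D$. Otherwise any cutset of $\D$ belongs to the light branches of both $\{R_1\}$ and $\{R_2\}$. Then it misses $H_1$ and $H_2$, contrary to Lemma~\ref{small}.

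By case~2, this settles the case where $\D$ is big or consists of one cutset. Applying the same argument once more settles the case of two small cuts.
\end{proof}

\begin{cor}\label{belong}
For distinct complexes $\C$ and $\D$, the set $\D\setminus\C$ is nonempty, and all its cutsets belong to one branch of $\C$, namely the branch $X$ of Lemma~\ref{key}.
\end{cor}
\begin{proof}
If both complexes are big, then $\D\subset\C$ would give an inclusion of their kernels. Otherwise they are disjoint. A cutset of $\D\setminus\C$ neither lies in $\C\cap\D$ nor belongs to a branch of $\D$, so it belongs to $X$.
\end{proof}

\begin{defin}
We say that $\D$ {\it belongs} to the branch of $\C$ given by Corollary~\ref{belong}. The complexes that belong to the same branch of $\C$ form a {\it class} of $\C$. A complex {\it separates} two others if they lie in different classes of it. Two complexes are {\it neighboring} if no complex separates them.

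The {\it hypergraph of decomposition} $T(G)$ has the complexes as its vertices, and the maximal sets of pairwise neighboring complexes as its hyperedges. A {\it hypertree} is a connected hypergraph in which every cycle is contained in a hyperedge.
\end{defin}

The last step is the theorem of decomposition from~\cite{K06}; see also~\cite[Theorem~4]{KP}. The words ``separates'' and ``neighboring'' have the same meaning as above.

\begin{lem}\label{abs}
Suppose that each element of a finite set divides the other elements into classes, and that whenever $a$ separates $b$ from $c$, the element $b$ does not separate $a$ from $c$. Let $\Gamma$ be the graph whose edges are the neighboring pairs. Then $\Gamma$ is connected, the components of $\Gamma-a$ are the classes of $a$, and the vertices of any cycle of $\Gamma$ are pairwise adjacent.
\end{lem}
\begin{proof}
Let $\sigma(b,c)$ be the set of elements that separate $b$ from $c$. Take $d\in\sigma(b,c)$ and $e\in\sigma(b,d)$. By the hypothesis, $e\ne c$ and $d\notin\sigma(b,e)$. So $d\in\sigma(e,c)$, whence $e\notin\sigma(d,c)$, and therefore $e\in\sigma(b,c)$. Thus $\sigma(b,d)$, and likewise $\sigma(d,c)$, lies in $\sigma(b,c)\setminus\{d\}$.

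By induction on $|\sigma(b,c)|$, any $b$ and $c$ are joined in $\Gamma$ by a path whose inner vertices lie in $\sigma(b,c)$. So $\Gamma$ is connected, and each class of $a$ lies in one component of $\Gamma-a$. Conversely, no edge joins two different classes of $a$. Finally, a cycle stays connected after the deletion of any one vertex, so no element separates two of its vertices.
\end{proof}

\begin{thm}[Karpov and Pastor]
Let $G$ be a triconnected graph with more than six vertices.

$1)$ The hypergraph $T(G)$ is a hypertree.

$2)$ For every complex $\C$, the connected components of $T(G)-\C$ are exactly the classes of $\C$.
\end{thm}
\begin{proof}
The hyperedges of $T(G)$ are the maximal cliques of the graph of neighboring pairs. So it is enough to check the hypothesis of Lemma~\ref{abs}.

Let $\C$ separate $\D$ from $\E$, and take the branches $X$ and $Z$ that Lemma~\ref{key} gives for $\C$ and $\D$. By Corollary~\ref{belong}, $\D$ belongs to $X$ and $\C$ belongs to $Z$. Choose a cutset $T\in\E\setminus\C$. It belongs to a branch of $\C$ other than $X$, so by Lemma~\ref{key} it belongs to $Z$. In particular $T\in\E\setminus\D$, and hence $\E$ belongs to $Z$, as does $\C$. Therefore $\D$ does not separate $\C$ from $\E$.
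\end{proof}

\end{document}
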